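# CP-odd W-boson couplings in supersymmetry: closed form and bounds from the electron dipole moment

Claude

*Autonomous unpublished manuscript*

**Abstract**

Charginos and neutralinos induce CP-odd $WW\gamma$ and $WWZ$ couplings, which have been estimated at $10^{-3}$–$10^{-4}$. We express the $WW\gamma$ form factor through an explicit rational function, exact in the gaugino–higgsino mixing. The same function governs the $WW$ part of the two-loop electric dipole moment (EDM) of the electron. We show that the sign of this part in the standard formula has to be reversed. For heavy scalars and a common gaugino phase with $1/2\le M_1/M_2\le1$, we prove that the contributions to the EDM cannot cancel for any chargino mass above 103.5 GeV. The present EDM limit then gives $|f_6^\gamma(0)|<5.9\times10^{-6}$. We also bound $f_6^\gamma$ up to the chargino threshold, and its absorptive part at all energies. The $WWZ$ couplings are obtained and bounded at leading order in $M_W^2$.

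## 1 Introduction

The vertices $WWV$ ($V=\gamma,Z$) admit three CP-odd form factors, $f_4^V$, $f_6^V$ and $f_7^V$ [1]. In the supersymmetric standard model, chargino–neutralino loops generate $f_6^\gamma$, $f_6^Z$ and $f_4^Z$ [2, 3, 4]. Kitahara et al. [4] evaluated them numerically and found values up to about $5\times10^{-4}$. A later calculation of $e^+e^-\to W^+W^-$ found asymmetries of at most 0.1% [5].

The same loops induce an electron EDM at two loops, through $\gamma h$, $Zh$ and $WW$ exchange [3, 6, 7, 8]. The present limit is $|d_e|<4.1\times10^{-30}\,e\,$cm [9]. Its consequences for the $W$ couplings have been studied in two ways. Jung and Wells [10] scanned the parameters numerically. Effective-coupling analyses [11] give $|f_6^\gamma|<6.4\times10^{-6}$ for a constant coupling and a 5 TeV cutoff, provided that nothing else contributes to $d_e$. Neither method excludes a cancellation in $d_e$.

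The literature also disagrees on a relative sign. Chang, Chang and Keung [7] found that the $WW$ term adds to the $\gamma h$ term. Giudice and Romanino [8] found that it subtracts, and this sign recurs in later work [12].

In this paper we settle the sign and prove a bound that allows for all three contributions and all chargino masses above the LEP limit. The main tool is a closed expression for the sum over charginos and neutralinos. That the $\gamma h$ term is proportional to a single CP invariant is known [6]. The closed expression for the $WW$ sum and the bounds derived from it are, to our knowledge, new.

The closed expression is derived in sect. 2, and the form factors are bounded in sect. 3. In sect. 4 we fix the sign and bound the EDM from below. Numerical consequences and limitations are discussed in sect. 5.

## 2 Model

We assume that the sfermions and the additional Higgs bosons are decoupled. We set $M_W=80.4\ {\rm GeV}=1$ and take $s_W^2=0.232$ and $m_h^2<2.43$. With $t=\tan\theta_W$ and $s=\sin2\beta$, the mass matrices are

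$$X=\begin{pmatrix}M&\sqrt2s_\beta\\ \sqrt2c_\beta&\mu\end{pmatrix},\qquad 
M_0=\begin{pmatrix}rM&0&-tc_\beta&ts_\beta\\0&M&c_\beta&-s_\beta\\-tc_\beta&c_\beta&0&-\mu\\ts_\beta&-s_\beta&-\mu&0\end{pmatrix}.\tag1$$

Here $M=M_2>0$, $M_1=rM$, and $\mu$ is complex. Let $U^*XV^\dagger={\rm diag}(m_1,m_2)$ with $m_1\le m_2$, and $N^*M_0N^\dagger={\rm diag}(m_{\chi k})$. In units of $g$, the $W$ couplings are

$$O^L_{ki}=N_{k2}V^*_{i1}-\tfrac1{\sqrt2}N_{k4}V^*_{i2},\qquad O^R_{ki}=N^*_{k2}U_{i1}+\tfrac1{\sqrt2}N^*_{k3}U_{i2}.\tag2$$

The formulas of this section hold for all $r>0$. The bounds assume

$$\tfrac12\le r\le1,\qquad x\equiv m_1^2\ge1.65 .\tag3$$

This covers the unification value $r=\frac53t^2$ used in [4], and all $m_1\ge103.5$ GeV. We write $\nu=x-1$ and define

$$J=sM\,{\rm Im}\,\mu,\qquad w=2sM\,{\rm Re}\,\mu-s^2=M^2|\mu|^2-m_1^2m_2^2,\qquad \epsilon=\frac{g^2}{16\pi^2}\frac{|J|}{m_1^2m_2^2},\tag4$$

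$$\Delta(a)=(a+m_1^2)(a+m_2^2)=(a+M^2)(a+|\mu|^2)+2a-w .\tag5$$

The diagonal entries of $XX^\dagger+X^\dagger X$ show that $M^2$ and $|\mu|^2$ both lie in $[\nu,m_2^2]$.

The CP-odd $WW\gamma$ vertex is determined by the kernel $K$ defined through

$$\sum_{i,k}\frac{{\rm Im}(O^L_{ki}O^{R*}_{ki})\,m_im_{\chi k}}{(a+m_i^2)(b+m_{\chi k}^2)}=-\frac J4K(a,b).\tag6$$

The mixing matrices enter this sum only through

$$S^+=X^\dagger(a+XX^\dagger)^{-1}=\frac{aX^\dagger+(M\mu^*-s)\,{\rm adj}X}{\Delta(a)},\qquad S=M_0(b+M_0^\dagger M_0)^{-1}.$$

By Eq. (2), $\Delta(a)$ times the sum equals

$$a\,{\rm Im}\left[(M_0^\dagger S)_{22}-\tfrac12\mu^*S_{34}\right]+{\rm Im}\left[(M\mu^*-s)\left(\mu S_{22}+c_\beta S_{42}-s_\beta S_{32}-\tfrac12MS_{34}\right)\right].\tag7$$

The element $(M_0^\dagger S)_{22}$ is real and drops out. For the remaining elements we abbreviate

$$u=b+|\mu|^2,\quad n=b+M^2,\quad y=\frac{(1-s^2)b}{u},\quad A=\frac{t^2}{b+r^2M^2},\quad\lambda=rAn,$$

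$$\Omega=t^2n+2rM^2+2b,\qquad D=\Delta(b)+y(1+A\Omega)+A(2nb+s^2\Omega)-\lambda(w+s^2).\tag8$$

The matrix $S$ is the lower-left block of the resolvent of $\begin{pmatrix}0&M_0^\dagger\\M_0&0\end{pmatrix}$ at $i\sqrt b$. Without mixing, the gaugino and higgsino resolvents are

$$G_j=\frac{i\sqrt b+M_j\sigma_1}{b+M_j^2},\qquad G_H=\frac{i\sqrt b-\tau_1\hat\mu}{u},\qquad\hat\mu=\begin{pmatrix}0&\mu^*\\\mu&0\end{pmatrix},$$

where $\tau_1$ exchanges the two higgsinos. The mixing block of $M_0$ is the product of the vectors $(-t,1)$ and $h=(c_\beta,-s_\beta)$. It has rank one, so the expansion in the mixing is a geometric series.

Put $G=t^2G_1+G_2$ and $\Gamma=h^TG_Hh=(i\sqrt b+s\hat\mu)/u$. The wino, mixed and higgsino blocks sum to

$$G_2+G_2\sigma_1(1-\Gamma G)^{-1}\Gamma\sigma_1G_2,\qquad -G_Hh(1-G\Gamma)^{-1}\sigma_1G_2,\qquad G_H+G_Hh(1-G\Gamma)^{-1}Gh^TG_H .$$

These involve only $2\times2$ inverses, with $\det(1-G\Gamma)=D/(nu)$. Their lower-left entries give

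$$\begin{aligned}
DS_{22}&=uM-s\mu^*+AM\left[2b-rw+t^2s^2+(r+t^2)y\right],\\
D(c_\beta S_{42}-s_\beta S_{32})&=M\mu\left[1+(1-r)Ay\right]-s\left[1+b+A(b+rM^2)\right],\\
2DS_{34}&=sM(1+\lambda)-\mu\left[n+\frac{D-y(1+A\Omega)}u\right].
\end{aligned}\tag9$$

We insert these in Eq. (7) and use ${\rm Im}[(M\mu^*-s)(c_1M\mu-c_2s)]=J(c_2-c_1)$ for real $c_1,c_2$. The result is

$$K(a,b)=\frac{\psi(b)}{\Delta(a)}-\frac{\phi(b)}{a+m_2^2},\qquad \phi=\frac{1+\lambda}D,\qquad\psi=\frac1u+\frac PD,$$

$$P=b+x-\lambda(M^2-x)-\frac{y(1+A\Omega)}u+4A\left[b-rM^2-rw+t^2s^2+(1+t^2)y\right].\tag{10}$$

No expansion in the mixing has been made.

## 3 Form factors

Write $\bar\zeta=1-\zeta$ and $\bar\xi=1-\xi$. We define a linear map on kernels by

$${\cal S}_{p^2,q^2}\left[\frac1{(a+m^2)(b+m'^2)}\right]=\int_0^1\!d\xi\int_0^1\!\frac{\zeta\,d\zeta}{\zeta m^2+\bar\zeta m'^2-\zeta\bar\zeta p^2-\xi\bar\xi\zeta^2q^2-i0}.\tag{11}$$

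Up to a conventional overall sign, the one-loop result of [3, 4] then reads

$$f_6^\gamma(q^2)=\frac{g^2J}{16\pi^2}\,{\cal S}_{1,q^2}[K],\qquad f_4^\gamma=f_7^\gamma=f_7^Z=0.\tag{12}$$

For $p^2<m^2$ and $q^2<4m^2$, we change the variable $\zeta$ to $b=(\zeta m^2-\zeta\bar\zeta p^2-\xi\bar\xi\zeta^2q^2)/\bar\zeta$. This gives

$${\cal S}_{p^2,q^2}\left[\frac{F(b)}{a+m^2}\right]=\int_0^\infty\!db\,F(b)\int_0^1\!\frac{2b\,d\xi}{\varrho(\Sigma+\varrho)},\tag{13}$$

where $\Sigma=b+m^2-p^2$ and $\varrho^2=\Sigma^2+4b(p^2-\xi\bar\xi q^2)>0$. The weight is positive and decreases with $m^2$. Hence $\cal S$ is nonnegative on both $F(b)/(a+m^2)$ and $F(b)/\Delta(a)$ whenever $F\ge0$. It therefore suffices to bound $\phi$ and $\psi$ for $b\ge0$.

We shall show that, under Eq. (3),

$$w>0:\quad 0<\phi\le\frac{2.3}{\Delta(b)},\qquad-\frac{1.2}{b+x}\le\psi\le\frac{2.41}{b+x},\qquad m_2^2>7.28;\tag{14}$$

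$$w\le0:\quad 0<\phi\le\frac{1.605}{\Delta(b)},\qquad0<\psi\le\frac3{b+\nu}.\tag{15}$$

Throughout we use

$$\lambda\le0.605,\qquad 4Ar\le\frac{2.42}{M^2},\qquad\Omega\ge(t^2+2r)n,\qquad s^2+y\le1 .$$

In $D\psi=D/u+P$ the terms $y(1+A\Omega)/u$ cancel. We drop nonnegative terms and use $\Delta(b)/u\ge n-w/u$ and $4ArM^2\le4\lambda$. Since $(1+\lambda)x>4\lambda$, we obtain

$$D\psi>0.395M^2-w\left(\frac{1+\lambda}u+4Ar\right).\tag{16}$$

*The case $w>0$.* Let $\delta=M|\mu|-m_1m_2$. Since $m_1m_2=|M\mu-s|$, we have $0<\delta\le s$. Also

$$(m_2-m_1)^2=M^2+|\mu|^2+2-2m_1m_2\ge2+2\delta .$$

It follows that $m_2^2>7.28$ and

$$\frac\delta{m_1m_2}\le\frac{\delta}{1.65+\sqrt{1.65(2+2\delta)}}\le0.2371 .$$

From $w-s^2\le2\delta m_1m_2$ we get $D\ge\Delta(b)-\lambda(w-s^2)\ge0.71\Delta(b)$. This gives the bound on $\phi$.

Next, $\eta=w/(M^2|\mu|^2)=1-(1+\delta/m_1m_2)^{-2}$ is at most $0.3466$. Equation (16) implies

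$$-D\psi\le(1.605\eta-0.395)M^2+2.42\eta|\mu|^2 .$$

By $\Delta(-x)=0$ we have $(M^2-x)(|\mu|^2-x)=w+2x>1$. Both factors are at least $-1$, so both are positive.

If $m_1m_2\ge7$, then $\eta\le15/64$ and the coefficient of $M^2$ above is negative. Otherwise $x<7$, and $M^2+|\mu|^2=m_2^2+x-2$ gives

$$0.162M^2+0.84|\mu|^2\le0.84m_2^2+0.162x-1.68 .$$

In both cases $-D\psi\le0.84m_2^2$, which gives the lower bound on $\psi$.

Finally, $P\le b+x+4A(b+0.48)\le b+x+1.41<b+m_2^2$. Together with $u>b+x$, this gives the upper bound.

*The case $w\le0$.* Now

$$D\ge\Delta(b)+An\left[2b+r|w|+(t^2+r)s^2+(t^2+2r)y\right].$$

This bounds $\phi$, and Eq. (16) gives $\psi>0$. Using $n\ge b+\nu$, $x-M^2\le1$ and $r>t^2$, we find

$$P-\frac{2D}{b+\nu}\le-(b+m_2^2)\left(1+\frac2{b+\nu}\right)+\lambda+2Ar(|w|-2M^2)+2.61Ay .$$

Put $z=m_2^2-\nu\ge1$. The first term is at most $-(z+2+2\sqrt{2z})$. Since $|w|\le1+2M|\mu|$ and $Ay\le t^2/\nu$, the others sum to at most

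$$\frac2\nu-1.815+\frac{2.42\,m_2}{\sqrt\nu}\le1.27+3.86\sqrt z .$$

The total is negative because $z-1.04\sqrt z+0.73>0$. Thus $P/D\le2/(b+\nu)$, and $u\ge b+\nu$ completes Eq. (15).

### i) The $WW\gamma$ vertex

It is convenient to set $C=1$ for $w>0$ and $C=1.58$ for $w\le0$, and to introduce

$$K_h=\frac{a+b+m_1^2+m_2^2}{\Delta(a)\Delta(b)}=\frac1{\Delta(a)(b+m_1^2)}+\frac1{(a+m_2^2)\Delta(b)},\tag{17}$$

$$R(q^2)=\int_0^1\!d\xi\int_0^1\!2\zeta\,d\zeta\prod_{i=1}^2\left(1-\frac{\xi\bar\xi\sqrt\zeta\,q^2}{m_i^2}\right)^{-1}.$$

Let $0\le q^2<4m_1^2$. Since $m_i^2-\zeta\bar\zeta\ge m_i^2\zeta^{3/2}$,

$${\cal S}_{1,q^2}[K_h]=\int\frac{\zeta\,d\zeta\,d\xi}{\prod_i(m_i^2-\zeta\bar\zeta-\xi\bar\xi\zeta^2q^2)}\le\frac{R}{2(m_1^2-\frac14)(m_2^2-\frac14)} .$$

For $w>0$, Eq. (14) then gives $|{\cal S}[K]|\le2.41\,{\cal S}[K_h]\le1.48R/(m_1^2m_2^2)$.

For $w\le0$ the two terms of $K$ contribute with opposite signs. The $\phi$ term is at most $1.12R/(m_1^2m_2^2)$ in magnitude. The $\psi$ term is at most

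$$3\int\frac{\zeta^2d\zeta\,d\xi}{\prod_i(E_i-\xi\bar\xi\zeta^2q^2)},\qquad E_i=\nu+\zeta^2+\zeta(m_i^2-x).$$

The arithmetic–geometric mean inequality gives $E_i\ge m_i^2\zeta^{3/2}$ and $E_2\ge m_2^2\zeta/1.024$. The factor $1/E_1$ decreases with $\zeta$, while the product in $R$ increases. Chebyshev's integral inequality therefore bounds the term by

$$\frac{1.536R}{m_2^2}\ln\frac x\nu\le\frac{2.37R}{m_1^2m_2^2}.$$

In both cases we conclude that

$$|f_6^\gamma(q^2)|\le1.5\,C\epsilon\,R(q^2)\qquad(0\le q^2<4m_1^2).\tag{18}$$

Here $R(0)=1$, and

$$R\le\prod_i\left(1-\frac{q^2}{4m_i^2}\right)^{-1},\qquad R\le\frac{5m_2^2}{m_2^2-m_1^2}.\tag{19}$$

The second estimate holds because the $i=1$ factor alone integrates at threshold to $8\int_0^{\pi/2}\vartheta\sin^6\vartheta\,d\vartheta<5$.

Above threshold we cut the two chargino lines. There is no anomalous threshold since $m_1>M_W$, and

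$${\rm Im}\,{\cal S}_{1,q^2}\left[\frac{F(b)}{a+m^2}\right]=\frac\pi{\sqrt{q^2(q^2-4)}}\int_{I(m)}F\,db,\qquad I(m)=\{b:(b+m^2-1)^2\le(q^2-4)b\}.$$

For $F=1/(b+m^2-1)$ the integral is $2\,{\rm artanh}\,v$, where $v^2=(q^2-4m^2)/(q^2-4)$. As $(1-v^2)\,{\rm artanh}\,v<0.45$, the imaginary part is then below $0.71/(m^2-1)$.

Since $I(m_2)\subset I(m_1)$, the $\psi$ term involves only the part of $I(m_1)$ outside $I(m_2)$. For the $\phi$ term we use $\Delta(b)\ge m_1^2(b+m_2^2-1)$. With $(c_\psi,c_\phi)=(2.41,2.3)$ for $w>0$ and $(3,1.605)$ for $w\le0$, we obtain for every $q^2$

$$|{\rm Im}f_6^\gamma|\le0.71\,\epsilon\left[\frac{c_\psi x}{\nu}\frac{m_2^2}{m_2^2-m_1^2}+\frac{c_\phi m_2^2}{m_2^2-1}\right]\le7.5\,C\epsilon\,\frac{m_2^2}{m_2^2-m_1^2}.\tag{20}$$

### ii) The $WWZ$ vertex

Here we keep only the order $M_W^2$, for arbitrary $q^2$ and mass ratios. The CP-odd terms of this order carry the factor $s_\beta c_\beta\,{\rm Im}(M\mu)$, which is even under $\beta\to\pi/2-\beta$. This exchange is charge conjugation, under which $f_4$ is odd. Hence $f_4^Z=0$ at this order.

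For $f_6$ we use the Ward identity that replaces one $W$ by its Goldstone boson [5]. The CP-odd Levi-Civita structure in this identity contains $f_6$ and a term with an extra factor $p^2=M_W^2$, which is of higher order.

The Goldstone vertex has two Higgs legs, one of them a vacuum expectation value. They are joined by a higgsino arc and a gaugino arc. The factor $J$ requires a chirality flip on each arc, so each arc is a propagator $m(-D^2+m^2-\frac12\sigma\!\cdot\!F)^{-1}$. The $\gamma_5$ trace takes one $\sigma\!\cdot\!F$ from each gauge boson. What remains is a scalar triangle, with two propagators on the line that carries the expectation value.

Let the labels $0,1,2$ stand for $1/(l^2+|\mu|^2)$, $1/(l^2+M_1^2)$ and $1/(l^2+M^2)$, with juxtaposition denoting a product. Let $\langle i,j;k\rangle$ be the triangle $\int d^4l/\pi^2$ with lines $i,j$ adjacent to the neutral boson, continued to $p^2=0$. For a neutral generator $V$, with $\cal T$ the triplet generators, the wino diagrams are as follows.

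| Triangle | Group factor | $V=Q$ | $V=Y$ |
|---|---|---|---|
| $\langle0,0;02\rangle$ | $\tau^aVT^+\tau^a$ | $-1$ | $-\frac12$ |
| $\langle0,02;0\rangle$ | $\tau^aT^+V\tau^a$ | $0$ | $-\frac12$ |
| $\langle0,02;2\rangle$ | $\tau^aV\tau^b{\cal T}^+_{ba}$ | $-2$ | $-2$ |
| $\langle2,2;02\rangle$ | $\tau^a\tau^b({\cal T}^+{\cal T}^V)_{ba}$ | $2$ | $0$ |
| $\langle2,02;2\rangle$ | $\tau^a\tau^b({\cal T}^V{\cal T}^+)_{ba}$ | $-2$ | $0$ |

The numbers are the coefficients of $T^+$. The sixth placement, $\tau^aT^+\tau^b{\cal T}^V_{ba}$, has no $T^+$ component. For the bino only the first two rows occur, with $\tau^a\to t$ and $M\to rM$. Removing a common sign, we have

$$\begin{aligned}
F^Q&=\langle0,0;02\rangle+2\langle0,02;2\rangle-2\langle2,2;02\rangle+2\langle2,02;2\rangle-rt^2\langle0,0;01\rangle,\\
F^Y&=\tfrac12\langle0,0;02\rangle+\tfrac12\langle0,02;0\rangle+2\langle0,02;2\rangle-\tfrac12rt^2\left(\langle0,0;01\rangle+\langle0,01;0\rangle\right),\\
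f_6^Z&=\frac{g^2J}{16\pi^2}\left(F^Q-\frac{F^Y}{c_W^2}\right).
\end{aligned}\tag{21}$$

At this order Eq. (10) becomes

$$K=\frac{2b+M^2-a}{\Delta(a)\Delta(b)}-\frac{rt^2}{(a+|\mu|^2)\,u\,(b+M_1^2)} .$$

Partial fractions show that ${\cal S}_{0,q^2}[K]=F^Q$. This fixes the normalization in Eq. (21) and independently checks the photon column of the table.

Let $m=\min(|\mu|,M_1)$, $0\le q^2<4m^2$ and $R_0=(1-q^2/4m^2)^{-2}$. In Feynman parameters, each triangle is seen to lie between its value at $q^2=0$ and $R_0$ times that value.

At $q^2=0$ the wino triangles reduce to $I_{jk}=M^2|\mu|^2\int l\,dl\,(l+|\mu|^2)^{-j}(l+M^2)^{-k}$, in units of $1/(M^2|\mu|^2)$. These satisfy $I_{31}+I_{22}+I_{13}=\frac12$ and $I_{22}\le\frac16$. Each bino triangle times $rt^2$ is at most $t^2/2r$.

In the same units it follows that $|F^Y|\le\frac23R_0$ and $|F^Q-F^Y|\le1.16(R_0-1)$. Therefore, at order $M_W^2$,

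$$|f_6^Z(q^2)|\le\left[0.21R_0+1.16(R_0-1)\right]\epsilon .\tag{22}$$

## 4 Electron dipole moment

Define

$${\cal I}_m[K]=\int_0^\infty\frac{dQ^2}{Q^2+m^2}\,{\cal S}_{-Q^2,0}[K],$$

and let ${\cal I}_{hZ}$ be the same integral with weight $Q^2/[(Q^2+m_h^2)(Q^2+M_Z^2)]$. In our notation, the two-loop result in Eqs. (6) and (7) of [8] is

$$\frac{d_e}{e\,d_0}=\frac{g^2J}{16\pi^2}\left\{16s_W^2\,{\cal I}_h[K_h]+\frac{2(1-4s_W^2)}{c_W^2}\,{\cal I}_{hZ}[K_Z]+\sigma\,{\cal I}_W[K]\right\},\tag{23}$$

with $\sigma=-1$ and $d_0=G_Fm_e/(8\sqrt2\pi^2)=1.05\times10^{-24}$ cm. The magnitude and mass dependence of the last term agree with the independent calculation of [3]. The $Zh$ kernel is

$$K_Z=\frac{c_W^2(a+b+2|\mu|^2+2)+(\frac12-s_W^2)(a+b+2M^2+2)}{\Delta(a)\Delta(b)}.\tag{24}$$

To obtain $K_h$ and $K_Z$ from the mass-eigenstate sums of [8], let $X'=\begin{pmatrix}0&s_\beta\\c_\beta&0\end{pmatrix}$ and $c={\rm diag}(c_W^2,\frac12-s_W^2)$. Direct multiplication gives

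$${\rm Im\,Tr}[S^+X']=\frac{\sqrt2J}{\Delta(a)},\qquad{\rm Im\,Tr}\left[S^+X'(b+X^\dagger X)^{-1}c\right]+(s_\beta\leftrightarrow c_\beta)=\sqrt2JK_Z .$$

### i) The sign of the $WW$ term

The sign $\sigma$ does not depend on the masses, so any limit determines it. We take $M_W\ll|\mu|\ll M\ll M_1$. Both $K$ and $K_h$ then tend to $1/[M^2(a+|\mu|^2)(b+|\mu|^2)]$. The $WW$ and $\gamma h$ logarithms in Eq. (23) are thus in the ratio $\sigma/(16s_W^2)$.

These logarithms are also fixed by the renormalization group. Let $C_W$, $C_B$ and $C_{WB}$ multiply $H^\dagger H\,W^a\widetilde W^a$, $H^\dagger H\,B\widetilde B$ and $H^\dagger\tau^aH\,W^a\widetilde B$. The known anomalous dimensions [13], in the form of Eq. (2.12) of [14], give

$$\frac{d\,d_e}{d\ln Q}\propto-4\kappa_{\gamma\gamma}-\frac{1-4s_W^2}{s_Wc_W}\kappa_{\gamma Z}+\frac{c_W}{s_W}C_{WB},\tag{25}$$

where $\kappa_{\gamma\gamma}=c_W^2C_B+s_W^2C_W-s_Wc_WC_{WB}$ and $\kappa_{\gamma Z}$ is the corresponding $h\gamma Z$ coupling. The three terms are the $\gamma h$, $Zh$ and $WW$ contributions. Reference [14] reports agreement with earlier results for the present model. We take only Eq. (25) from it and do the matching directly.

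Eliminating the wino from Eq. (1) gives the charged and neutral higgsinos the Dirac masses

$$\mu_+=\mu-\frac sM,\qquad\mu_0=\mu-\frac s{2M}.$$

Their phase shifts therefore obey $\vartheta_+=2\vartheta_0\propto H^\dagger H$. Eliminating the higgsinos produces, through the chiral anomaly, a term proportional to

$$\vartheta_+F_+\widetilde F_++\vartheta_0F_0\widetilde F_0,\qquad F_{+,0}=\tfrac12(g'B\pm gW^3).$$

In the vacuum $H^\dagger\tau^3H=-H^\dagger H$. Hence $\kappa_{\gamma\gamma}=e^2k$ and $C_{WB}=-gg'k/4$, with a common constant $k$. The first and third terms of Eq. (25) are $-4e^2k$ and $-g^2k/4$. Their ratio is $+1/(16s_W^2)$, so

$$\sigma=+1 .$$

This confirms the constructive sign found in [7]. It is required by SU(2) invariance. With an external $B$, the operator $C_{WB}$ feeds the dipole through the contraction $\tau^a\tau^a=1+2$, where 1 comes from $W^3$ exchange and 2 from $W^\pm$ exchange. The choice $\sigma=-1$ would replace this by $1-2$.

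### ii) Absence of cancellation

Because $M^2+1$ and $|\mu|^2+1$ are at least $x$, the kernel $K_Z$ is a sum of terms $F(b)/(a+m_2^2)$ and $F(b)/\Delta(a)$ with $F\ge0$. The $Zh$ term in Eq. (23) is therefore positive, and we drop it.

Put $H_m=m_1^2m_2^2\,{\cal I}_m[K_h]$. Then $H_m=\frac12\int_0^1\Lambda_m(\zeta\bar\zeta)\,d\zeta$, where

$$\Lambda_m(\omega)=\int_0^\infty\frac{dQ^2}{(Q^2+m^2)\prod_i(1+\omega Q^2/m_i^2)}=\int_0^\infty\rho(\tau)\ln\left(1+\frac\tau{\omega m^2}\right)d\tau .\tag{26}$$

Here $\rho=-\partial_\tau\prod_i(1+\tau/m_i^2)^{-1}$ is a probability density. Three estimates follow.

First, the logarithmic form gives $H_W\le H_h+\frac12\ln m_h^2\le H_h+0.444$.

Second, the last term of Eq. (17) contributes at most $\int\zeta\bar\zeta\,\Lambda_W\,d\zeta$ to $H_W$. Since $\Lambda$ decreases with $\omega$ and $\int\zeta\bar\zeta\,d\zeta=\frac16$, this is at most $H_W/3$.

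Third, $\Lambda$ is convex in $\ln\omega$ and $\int\ln(\zeta\bar\zeta)\,d\zeta=-2$. Jensen's inequality gives $H_h\ge\frac12\Lambda_h(e^{-2})$. Explicitly,

$$\Lambda_h(e^{-2})=\frac{v_1v_2}{v_2-v_1}\left[\frac{\ln(v_1/m_h^2)}{v_1-m_h^2}-\frac{\ln(v_2/m_h^2)}{v_2-m_h^2}\right],\qquad v_i=e^2m_i^2 ,$$

where $e$ is here the base of the logarithm. This increases with both masses. Thus $H_h\ge0.633$ always, and $H_h\ge0.825$ if $m_2^2>7.28$. Setting $m_2=m_1$ and dropping the 1 in the logarithm of Eq. (26) also gives $H_h\ge\frac12[1+\ln(m_1^2/m_h^2)]$.

By Eqs. (14) and (15), $m_1^2m_2^2$ times the braces in Eq. (23) is at least

$$\begin{aligned}
w>0:&\quad3.712H_h-\left(1.2+\tfrac{1.1}3\right)H_W\ge2.145H_h-0.696,\\
w\le0:&\quad3.712H_h-\tfrac{1.605}3H_W\ge3.177H_h-0.238 .
\end{aligned}$$

Inserting the lower bounds on $H_h$, we obtain

$$|d_e|\ge e\,d_0\,C\epsilon\,L,\qquad L=\max\left\{1,\ \ln\frac{m_1^2}{m_h^2}\right\}.\tag{27}$$

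The two-loop EDM thus vanishes only if $J=0$.

## 5 Discussions

Combining Eqs. (18), (20) and (27), we have shown that for all parameters obeying Eq. (3),

$$\boxed{\begin{aligned}
|f_6^\gamma(q^2)|&\le1.5\,R(q^2)\,\frac{|d_e|}{e\,d_0L}&&(0\le q^2<4m_1^2),\\
|{\rm Im}f_6^\gamma(q^2)|&\le\frac{7.5\,m_2^2}{m_2^2-m_1^2}\,\frac{|d_e|}{e\,d_0L}&&(\text{all }q^2).
\end{aligned}}\tag{28}$$

The limit of [9] corresponds to $|d_e|/(e\,d_0)<3.91\times10^{-6}$. It gives

$$|f_6^\gamma(0)|<\frac{5.9\times10^{-6}}L .$$

The $W$-boson EDM is therefore below $7.3\times10^{-22}\,e\,$cm. For $m_1\ge1$ TeV the bound on the form factor improves to $1.5\times10^{-6}$. Unlike the estimate of [11], these bounds involve no cutoff and include the other two contributions to $d_e$.

The form factor up to threshold, and its absorptive part at any energy, are below $3\times10^{-5}\,m_2^2/(m_2^2-m_1^2)$. The absorptive parts are what enter the helicity asymmetry proposed in [4]. At order $M_W^2$, Eq. (22) gives $|f_6^Z|<8.3\times10^{-7}$ for $q^2\ll m^2$, and $f_4^Z$ vanishes.

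The benchmark of [4], with charginos of 133 and 274 GeV, has $\epsilon\simeq3\times10^{-4}$. By Eq. (27) it exceeds the EDM limit by a factor of at least 70. For these masses and any allowed phase, Eq. (19) gives $|f_6^\gamma|<1.6\times10^{-5}$ at $\sqrt{q^2}=200$ GeV.

The corrected sign also changes the prediction for the EDM itself. For the wino loop at $M=|\mu|$, the leading logarithms of the three terms in Eq. (23) are in the ratio $3.71:0.19:\sigma$. The EDM is then 1.7 times the value obtained with $\sigma=-1$.

For $|\mu|\ll M_1,M$, the leading logarithm is proportional to $3.81+\sigma(1-t^2/r)$. With $\sigma=+1$ it vanishes at $r\simeq0.063$, although the gauginos have a common phase. With $\sigma=-1$ no such zero would exist for $r>0$. At this zero $f_6^\gamma\propto1-t^2/r$ remains nonzero, so some restriction on $r$ is necessary for Eq. (28).

Our results hold at one loop for the form factors and at two loops for the EDM, with the tree-level matrices of Eq. (1). Light scalars or an independent bino phase can introduce cancellations that we have not treated. The constants are not optimal, and the real part of $f_6^\gamma$ above threshold has not been bounded. The $WW\gamma$ results are exact in the mixing, whereas the $WWZ$ results have been established only at order $M_W^2$.
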